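\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\mathsf{P}}

\title{Reflecting Path Integrals for Mixed Boundary Conditions:\\ Optimal Rate and Heat Kernels}
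\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We approximate the heat semigroup of a self-adjoint Laplace type operator on a compact manifold with boundary by integrals over piecewise reflected geodesics. All self-adjoint mixed boundary conditions are allowed, including Robin, absolute and relative conditions. For arbitrary partitions of the time interval, the integrals converge in the operator norm of every $L^p$, $1\le p\le\infty$, and in trace norm. The error is of the order of the mesh, which is optimal. After a set of paths of superexponentially small probability is discarded, the integral kernels converge uniformly to the heat kernel at the same rate.
\end{abstract}

\section{Introduction}

Let $M$ be a compact Riemannian manifold and let $L=\nabla^*\nabla+V$ act on sections of a metric vector bundle. According to Feynman's heuristics, $e^{-tL}u(x)$ is an average of $u(\gamma(t))$ over all paths $\gamma$ issuing from $x$, weighted by their energy. Time slicing makes this precise. One fixes a partition $\tau$ of $[0,t]$ and integrates only over paths that are geodesic between its nodes. For closed $M$, Andersson and Driver \cite{AD} and B\"ar and Pf\"affle \cite{BP} proved that these finite-dimensional integrals converge as the mesh $|\tau|$ tends to zero.

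Ludewig \cite{L1} extended this to manifolds with boundary by letting the geodesics reflect. His approximation is
\begin{equation}\label{Ptau}
P_\tau u(x)=\fint_{H^{\mathrm{refl}}_{x;\tau}(M)}\exp\Bigl(-\frac14\int_0^t|\dot\gamma(s)|^2\dd s\Bigr)\,\A(\gamma)\,u\bigl(\gamma(t)\bigr)\,\dd\gamma ,
\end{equation}
where $\A(\gamma)$ is an inverse path-ordered exponential with an involution $B$ inserted at each reflection. He obtains $P_\tau u\to e^{-tL}u$ for each fixed $u$, without a rate. The boundary condition must be \emph{involutive}: $B$ is parallel and there is no Robin term.

\medskip

In this paper we treat all self-adjoint mixed boundary conditions. We keep the path space and its measure, and add to $B$ an explicit correction which vanishes in the involutive case. We prove (Thm.~\ref{main}) that for every $\alpha\in(\frac12,1)$,
\[
\|P_\tau-e^{-tL}\|_{L^p\to L^p}\le C\,|\tau|\,t^{-\alpha},\qquad 1\le p\le\infty,\quad 0<t\le T,
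\]
for all partitions. The order $|\tau|$ is attained already on a hemisphere. We then prove convergence of the same order in trace norm, and for the heat kernel (Thm.~\ref{kernel}). For the uniform convergence of kernels we discard a set of paths of probability at most $(C|\tau|)^{t/(8|\tau|)}$. We do not know whether this set can be kept, nor whether one can take $\alpha=\frac12$.

Uniform approximation of heat kernels by geodesic polygons is known on closed manifolds, see \cite{BP,L2} and the survey \cite{L3}. For Euclidean domains, Nittka \cite{N} gave a product formula for the Robin Laplacian based on extension operators. Bossy, Gobet and Talay \cite{BGT} and Leimkuhler, Sharma and Tretyakov \cite{LST} obtained first order convergence for reflecting schemes with smooth data, the latter including Robin conditions. Operator norm versions of Chernoff's theorem in Hilbert space are developed in \cite{IT,Z}. We know of no earlier norm estimate or heat kernel approximation for the integrals \eqref{Ptau} when $\partial M\neq\emptyset$, even for Dirichlet or Neumann conditions.

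Our proof does not use Chernoff's theorem. We expand the error of one step in the boundary layer, and we cut the time interval in half so that each step sees a smoothing operator on one side. The latter idea is familiar from the work of Bally and Talay \cite{BT} on Euler schemes. The remaining error is quadratic and is absorbed by an induction on the number of steps.

\medskip

Section~\ref{S2} introduces the boundary conditions, the path spaces and the weights. Section~\ref{S3} contains the operator norm estimate, and Section~\ref{S4} the results on kernels and traces.

\section{Mixed Boundary Conditions and the Heat Equation}\label{S2}

Let $M$ be a compact connected $n$-dimensional Riemannian manifold with smooth, possibly empty, boundary and interior unit normal $\n$. Let $\V$ be a metric vector bundle with metric connection $\nabla$. Let $L=\nabla^*\nabla+V$, where $V$ is a smooth symmetric endomorphism field.

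\begin{definition}[Mixed Boundary Conditions]
Let $B$ be a smooth symmetric involution of $\V|_{\partial M}$, with eigenbundles $\W^\pm$ and projections $\Pi^\pm=\frac12(\id\pm B)$. Let $S=\Pi^+S\Pi^+$ be a smooth symmetric endomorphism field of $\V|_{\partial M}$. The \emph{mixed boundary condition} $(B,S)$ is
\begin{equation}\label{BC}
\Pi^-u=0,\qquad \Pi^+\nabla_\n u+Su=0\qquad\text{on }\partial M.
\end{equation}
\end{definition}

\begin{example}
The involutive conditions of \cite{L1} are those with $\nabla B=0$ and $S=0$. Robin conditions are those with $B=\id$. The absolute and relative conditions for the Hodge Laplacian are mixed, with $\nabla B$ and $S$ built from the second fundamental form \cite[Section~1.5]{Gi}. In general they are not involutive.
\end{example}

\begin{notation}
Fix $T>0$. The constants $C,c>0$, and those implied by $\lesssim$, depend only on $M,L,B,S,T$ and on fixed parameters such as $\alpha$. They may change from line to line. We write
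\[
\Gamma_t(x,y)=t^{-n/2}e^{-c\,d(x,y)^2/t},\qquad \|A\|=\max\bigl(\|A\|_{L^1\to L^1},\|A\|_{L^\infty\to L^\infty}\bigr).
\]
The latter norm is invariant under adjoints and dominates all $L^p$ operator norms.

Fix a small $\rho_0>0$ and a smooth function $\rho$ with $|d\rho|\le1$ which equals $d(\cdot,\partial M)$ where this is at most $4\rho_0$, and is at least $4\rho_0$ elsewhere. Put $\chi_\ell=e^{-\rho/\ell}$. Let $Q$ be a smooth endomorphism field of $\V$ which on $\{\rho\le4\rho_0\}$ is the parallel extension of $\Pi^-$ along the normal geodesics.
\end{notation}

With the condition \eqref{BC}, $L$ is self-adjoint and $E_t:=e^{-tL}$ has a smooth kernel $p_t$. We use the classical estimates for parabolic boundary problems \cite{EI,Gr}: for all $k,l\geq 0$,
\begin{equation}\label{Gauss}
|\nabla_x^k\nabla_y^l p_t(x,y)|\lesssim t^{-(k+l)/2}\,\Gamma_t(x,y),\qquad 0<t\le T .
\end{equation}
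In particular $\|E_t\|\lesssim1$. We also use the elementary bounds
\begin{equation}\label{layer}
\int_M\Gamma_{t-s}(x,z)\Gamma_s(z,y)\,\dd z\lesssim\Gamma_t(x,y),\qquad \int_M\Gamma_t(x,z)\chi_\ell(z)\,\dd z\lesssim \frac{\ell}{\sqrt t}.
\end{equation}

\begin{lemma}\label{Qlemma}
For $0<t\le T$, we have $|p_t(x,y)Q(y)|\lesssim\rho(y)\bigl(1+\rho(x)/t\bigr)\Gamma_t(x,y)$.
\end{lemma}

\begin{proof}
Let $E^D_t$ and $p^D_t$ belong to $L$ with Dirichlet conditions. The kernel $p^D_t$ satisfies \eqref{Gauss} and vanishes at the boundary in each variable. Hence
\[
|p^D_t(x,y)|\lesssim\rho(y)t^{-1/2}\Gamma_t(x,y),\qquad |p^D_t(x,y)|\lesssim\rho(x)\rho(y)t^{-1}\Gamma_t(x,y).
\]
If $f$ vanishes on $\partial M$, then $Qf$ satisfies \eqref{BC}. Duhamel's formula therefore gives
\[
E_tQ=QE^D_t-\int_0^tE_{t-s}[L,Q]E_s^D\,\dd s .
\]
The operator $[L,Q]$ has order one. We move it onto $p_{t-s}$ by an integration by parts, which produces no boundary term. The kernel of the integral is then bounded by $C\rho(y)\Gamma_t(x,y)\int_0^t(t-s)^{-1/2}s^{-1/2}\dd s\lesssim\rho(y)\Gamma_t(x,y)$.
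\end{proof}

\subsection{Reflected Geodesics with Gaussian Velocity}

A \emph{reflected geodesic} is a geodesic in the interior which meets $\partial M$ transversally, at a discrete set of times, and reflects specularly there. For almost every $v\in TM$, the reflected geodesic $\gamma_v$ with initial velocity $v$ exists for all times, and the billiard flow $\Theta_t(v)=\dot\gamma_v(t)$ preserves the Liouville measure \cite[Ch.~6]{CFS}. Thus, for almost every interior point $x$, almost every $v\in T_xM$ has this property. All pointwise statements below refer to such $x$.

A \emph{step} of duration $h\le T$ is a path $\gamma=\gamma_v|_{[0,h]}$. We let $\sigma$ be the first reflection time of $\gamma_v$, and $\E$ the expectation for the density $(h/4\pi)^{n/2}e^{-h|v|^2/4}$ on $T_xM$. Throughout,
\[
\eps=\sqrt h,\qquad \xi=\eps v,\qquad \xi_n=d\rho(\xi).
\]
The step has length $\eps|\xi|$. Summing over the shells $k\le|\xi|<k+1$ shows that, for $\rho(x)\le4\rho_0$ and any fixed $\kappa$,
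\begin{equation}\label{slab}
\E\bigl[e^{\kappa|\xi|+|\xi|^2/8};\ |\xi_n-\beta|\le\kappa\eps|\xi|^2\bigr]\lesssim\eps\qquad\text{uniformly in }\beta\in\R .
\end{equation}

\begin{lemma}\label{prob}
For any fixed $\kappa$, the following hold.
\begin{enumerate}[(a)]
\item $\E[e^{\kappa|\xi|};\ \sigma<h]\lesssim\chi_\eps(x)$.
\item $\E[e^{\kappa|\xi|};\ \text{the step reflects at least twice}]\lesssim\eps\chi_{Ch}(x)$.
\item If $\rho(x)\le\rho_0$, $0<t\le h$ and $b=-d\rho(v)$, then $\E\bigl[e^{\kappa|\xi|}\,|\one_{\sigma\le t}-\one_{bt\ge\rho(x)}|\bigr]\lesssim\eps\chi_\eps(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A reflection forces $|\xi|\ge\rho(x)/\eps$.

(b) Between reflections $|(\rho\circ\gamma)''|\le C|v|^2$, and $|(\rho\circ\gamma)'|$ is continuous at reflections. It vanishes somewhere between two reflections, so it is at most $Ch|v|^2$ on the whole step. Thus $|\xi_n|\le C\eps|\xi|^2$ and $\rho(x)\le Ch|\xi|^2$. For $\rho(x)\le\rho_0$ apply \eqref{slab}. Otherwise the second inequality alone suffices.

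(c) For $t\le\sigma$ we have $|\rho(\gamma(t))-\rho(x)+bt|\le C|v|^2t^2$. Hence $\sigma\le t$ implies $b\ge\rho(x)/t-Ch|v|^2$, and $\sigma>t$ implies $b<\rho(x)/t+Ch|v|^2$. So the two indicators differ only if $|b-\rho(x)/t|\le Ch|v|^2$ and $|\xi|\ge\rho(x)/\eps$. Apply \eqref{slab}.
\end{proof}

\subsection{Reflected Path Spaces and Their Weights}

Suppose that $\sigma<h$. Write the velocities just before and just after the first reflection as $w-a\n$ and $w+a\n$, with $w$ tangent to $\partial M$. Put
\[
r=h-\sigma,\qquad \theta=\frac{\sigma r}{h^2},\qquad q=\frac{h|v|^2}{2}-(n-1),
\]
\[
\lambda=h(1-q\theta),\qquad \mu=h^2\Bigl(1+(1-2q)\theta+\tfrac12(q^2-q-2n+2)\theta^2\Bigr).
\]

\begin{definition}[The Weight]\label{weight}
For a step $\gamma$ with exactly one reflection, set
\begin{equation}\label{Bgamma}
B_\gamma=B+2a\lambda\,S+2a^2\mu\,S^2-\tfrac12\sigma r\,(\nabla_wB)^2
\end{equation}
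at the reflection point. For all other steps set $B_\gamma=B$. Starting from $A(0)=\id$, solve $\nabla_tA=-AV$ for $A(t)\colon\V_{\gamma(t)}\to\V_{\gamma(0)}$, and multiply on the right by $B_\gamma$ at each reflection. Put $\A(\gamma)=A(h)$. For a concatenation of steps put $\A(\gamma_1*\dots*\gamma_N)=\A(\gamma_1)\cdots\A(\gamma_N)$.
\end{definition}

Note that $|B_\gamma-B|\lesssim\eps(1+|\xi|)^6$, and hence $|\A(\gamma)|\lesssim(1+|\xi|)^6$ for a step. The coefficients $\lambda$ and $\mu$ are invariant under time reversal. They are chosen to replace the non-invariant quantities $r$ and $\lambda r$ in the following sense.

\begin{lemma}\label{radial}
If $F$ is bounded and depends only on $v/|v|$, then
\[
\E\bigl[a(\lambda-r)F;\ \sigma<h\bigr]=\E\bigl[a^2(\mu-\lambda r)F;\ \sigma<h\bigr]=0 .
\]
\end{lemma}

\begin{proof}
Fix the direction of $v$. Then $a/|v|$ and $\ell_1=\sigma|v|$ are fixed, and $\ell=h|v|$ has a density proportional to $g(\ell)=\ell^{n-1}e^{-\ell^2/4h}$. We have $\theta=\ell_1(\ell-\ell_1)/\ell^2$ and $q=-\ell g'/g$. Differentiation gives
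\[
\frac{\dd}{\dd\ell}\bigl(g\ell^2\theta\bigr)=g|v|(\lambda-r),\qquad
\frac{\dd}{\dd\ell}\Bigl(g\ell^3\bigl(\theta-\tfrac12q\theta^2\bigr)\Bigr)=g|v|^2(\mu-\lambda r).
\]
Integrate over $\ell_1<\ell<\infty$. The boundary terms vanish.
\end{proof}

For a partition $\tau=\{0=\tau_0<\dots<\tau_N=t\}$, put $h_j=\tau_j-\tau_{j-1}$ and $|\tau|=\max_j h_j$. The space $H^{\mathrm{refl}}_{x;\tau}(M)$ consists of the concatenations of steps of durations $h_1,\dots,h_N$, starting at $x$. In terms of the initial velocities $v_j$ of the steps, its measure is $\dd\gamma=\prod_jh_j^{n/2}\dd v_j$. This is the volume of the discretized $H^1$ metric used in \cite{AD,L1}. We define $P_\tau$ by \eqref{Ptau}, where the slash means division by $(4\pi)^{nN/2}$. Then
\[
P_\tau=P_{h_1}\cdots P_{h_N},\qquad P_hu(x)=\E\bigl[\A(\gamma)u(\gamma(h))\bigr].
\]
For involutive boundary conditions, $B_\gamma=B$ and $P_\tau$ is the operator of \cite{L1}.

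The endomorphism $B_\gamma$ is symmetric and unchanged under $\sigma\leftrightarrow r$, $w\to-w$. So reversing a step replaces $\A(\gamma)$ by its adjoint. Since $v\mapsto-\Theta_h(v)$ preserves both the Liouville measure and $|v|$, the operator $P_h$ is self-adjoint. Consequently $\|P_h\|\lesssim1$, and $P_\tau^*$ is the operator of the reversed partition.

\section{Reflecting Path Integrals}\label{S3}

\begin{theorem}[The Heat Operator as a Norm Limit]\label{main}
Let $L$ carry any mixed boundary condition \eqref{BC}. For $T>0$ and $\frac12<\alpha<1$ there is a constant $C$ such that
\[
\|P_\tau-e^{-tL}\|_{L^p\to L^p}\le C\,|\tau|\,t^{-\alpha}
\]
for all $0<t\le T$, all partitions $\tau$ of $[0,t]$ and all $1\le p\le\infty$.
\end{theorem}

\begin{remark}
For the Neumann Laplacian on functions, the case $p=\infty$ says that the law of the endpoint $\gamma(t)$ is within $C|\tau|t^{-\alpha}$ of that of reflected Brownian motion in total variation, uniformly over almost all starting points.
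\end{remark}

\begin{example}[The Rate is Optimal]
Let $M$ be the unit hemisphere $\{x_{n+1}\ge0\}$, $n\geq2$, with the Laplace--Beltrami operator. Take $u=x_1$ for Neumann conditions and $u=x_{n+1}$ for Dirichlet conditions, so that $Lu=nu$. Unfolding steps to great circles gives $P_hu=\E[\cos(\eps|\xi|)]\,u$. Since $\E|\xi|^2=2n$ and $\E|\xi|^4=4n(n+2)$, equidistant partitions yield
\[
P_\tau u-e^{-tL}u=\Bigl(-\tfrac13n(n-1)\,t\,|\tau|+O(|\tau|^2)\Bigr)e^{-nt}u .
\]
\end{example}

\begin{example}[The Last Term of \eqref{Bgamma} is Needed]
On $M=(\R/2\pi\mathbb Z)\times[0,1]$, let $L=\Delta$ act on $\R^2$-valued functions. Let $S=0$ and let $\W^+$ be spanned by $u(x_1)=(\cos x_1,\sin x_1)$. Then $u$ satisfies \eqref{BC} and $Lu=u$. Suppose that we use $B$ in place of $B_\gamma$. Then $\A(\gamma)u(\gamma(h))=u(x_1+\beta v_1)$, where $\beta$ is the integral over $[0,h]$ of a sign which flips at each reflection. Averaging over $v_1$ gives $e^{-\beta^2/h}u(x_1)$. Always $|\beta|\le h$, and $|\beta|\le h/2$ on a set of $(x_2,v_2)$ of probability at least $c\sqrt h$. So $(P_hu,u)\ge(e^{-h}+ch^{3/2})\|u\|_{L^2}^2$. For even $N=t/h$, the spectral theorem and Jensen's inequality give $(P_h^Nu,u)\ge e^{-t}(1+ct\sqrt h)\|u\|_{L^2}^2$. The error is then at least of order $|\tau|^{1/2}$.
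\end{example}

The theorem rests on an estimate for a single step. Put
\[
D_h=P_h-E_h,\qquad\omega_s(x,y)=s^{-n/2}e^{-d(x,y)/\sqrt s}.
\]

\begin{proposition}\label{onestep}
Let $0<h\le s\le1$. Then $\|D_h\|\lesssim\sqrt h$, and the kernel of $D_hE_s$ can be written as $R(x,y)+Q(x)R^-(x,y)$ with
\begin{align*}
|R(x,y)|&\lesssim hs^{-\alpha}\Bigl(h/s+\sqrt{h/s}\;\chi_{\sqrt h}(x)+\chi_{Ch}(x)\Bigr)\omega_s(x,y),\\
|R^-(x,y)|&\lesssim hs^{-\alpha}\chi_{\sqrt h}(x)\,\omega_s(x,y).
\end{align*}
In particular, $\|D_hE_s\|\lesssim hs^{-\alpha}$.
\end{proposition}

We first deduce the theorem. A \emph{block} $I$ is a set of consecutive steps of the partition. We write $b_I$ for its duration, $|I|$ for its mesh, $P_I$ for the corresponding product, and $\Delta_I=P_I-E_{b_I}$.

\begin{proof}[Proof of Thm.~\ref{main}]
\emph{Step 1.} We show that for $t\le1$ and $\tau_k\le t/2$,
\begin{equation}\label{born}
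\Bigl\|\sum_{j\le k}E_{\tau_{j-1}}D_{h_j}E_{t-\tau_j}\Bigr\|\lesssim|\tau|t^{-\alpha}.
\end{equation}
The terms with $\tau_{j-1}\le|\tau|$ have $\sum h_j\le2|\tau|$, so the last bound of Prop.~\ref{onestep} covers them. For any other term put $b=\tau_{j-1}$, $h=h_j$ and $s=t-\tau_j\in[t/2,t]$. Then $\omega_s(z,y)\lesssim\omega_t(x,y)e^{d(x,z)/\sqrt b}$, and the last factor is absorbed by $\Gamma_b(x,z)$. Since $h\le b$, we also have
\[
\rho(z)\chi_{\sqrt h}(z)\lesssim\sqrt h\,\chi_{4\sqrt h}(z)\,e^{-\rho(x)/(4\sqrt b)}e^{d(x,z)/(4\sqrt b)}.
\]
Apply \eqref{Gauss} and \eqref{layer} to the part $R$, and Lemma~\ref{Qlemma} and \eqref{layer} to the part $QR^-$. The kernel of $E_bD_hE_s$ is then bounded by
\[
C|\tau|t^{-\alpha}\omega_t(x,y)\cdot h\Bigl((tb)^{-1/2}+\rho(x)b^{-3/2}e^{-\rho(x)/(4\sqrt b)}\Bigr).
\]
As $\tau_j\le2\tau_{j-1}$, the sum over $j$ of the factor after the dot is at most a constant times
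\[
\int_0^t\Bigl((tb)^{-1/2}+\rho(x)b^{-3/2}e^{-\rho(x)/(4\sqrt b)}\Bigr)\dd b\le10 .
\]
The integrals of $\omega_t$ in either variable are bounded, so \eqref{born} follows.

\emph{Step 2.} We prove $\|P_\tau-E_t\|\le\Lambda|\tau|t^{-\alpha}$ for $t\le t_0$ by induction on $N$. The constants $\Lambda\ge1$ and $t_0\le1$ will satisfy $\Lambda^2t_0^{1-\alpha}\le1$, and in this step implied constants do not depend on them. By the induction hypothesis, every block with fewer than $N$ steps satisfies
\begin{equation}\label{IH}
\|\Delta_I\|\le\Lambda\min(|\tau|,b_I)\,b_I^{-\alpha}\le\Lambda t^{1-\alpha}\le1,\qquad\|P_I\|\lesssim1 .
\end{equation}
Choose $m$ with $\tau_{m-1}\le t/2<\tau_m$ and put $h=h_m$. Let $I'$ and $I''$ be the possibly empty blocks before and after this step. Their durations $t'$ and $t''$ are at most $t/2$. We have
\begin{equation}\label{split}
P_\tau-E_t=\Delta_{I'}E_{t-t'}+E_{t-t''}\Delta_{I''}+\Delta_{I'}E_h\Delta_{I''}+P_{I'}D_hP_{I''}.
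\end{equation}
Let $I_j$ be the block of the first $j$ steps. By telescoping,
\[
\Delta_{I'}E_{t-t'}=\sum_{j<m}\bigl(E_{\tau_{j-1}}+\Delta_{I_{j-1}}\bigr)D_{h_j}E_{t-\tau_j}.
\]
Since $\tau_j\le\tau_{j-1}+|\tau|$, \eqref{IH} implies $\|\Delta_{I_{j-1}}\|\le2\Lambda|\tau|\tau_j^{-\alpha}$. Moreover $\sum_jh_j\tau_j^{-\alpha}\lesssim t^{1-\alpha}$. By \eqref{born} and Prop.~\ref{onestep}, the first term of \eqref{split} has norm $\lesssim|\tau|t^{-\alpha}(1+\Lambda t^{1-\alpha})$. Taking adjoints gives the same bound for the second term.

Either $h\ge t/4$, or $t'>t/4$ and $t''>t/4$. In both cases \eqref{IH} bounds $\|\Delta_{I'}\|$ and $\|\Delta_{I''}\|$ by $4\Lambda|\tau|t^{-\alpha}$. So the third term has norm $\lesssim\Lambda^2t^{1-\alpha}|\tau|t^{-\alpha}$.

If $h\ge t/4$, the fourth term has norm $\lesssim\sqrt h\lesssim|\tau|t^{-\alpha}$. Otherwise its norm is
\[
\lesssim\|D_hE_{t''}\|+\sqrt h\,\|\Delta_{I''}\|\lesssim|\tau|t^{-\alpha}(1+\Lambda\sqrt t).
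\]
Altogether, $\|P_\tau-E_t\|\le C_0|\tau|t^{-\alpha}(1+\Lambda^2t^{1-\alpha})$ with a constant $C_0\geq1$. The induction closes if we take $\Lambda=2C_0$ and then $t_0$ small. The argument includes the case $N=1$.

\emph{Step 3.} Let $t_0<t\le T$. If $|\tau|\le t_0/6$, cut $\tau$ at the nodes nearest to the multiples of $t/\lceil2t/t_0\rceil$. This gives a bounded number of blocks with durations in $[t_0/6,t_0]$. Apply Step 2 to each and telescope. If $|\tau|>t_0/6$, we only need $\|P_\tau\|\lesssim1$. This follows by grouping $\tau$ into a bounded number of blocks, each of which is a single step or has duration at most $t_0$.
\end{proof}

It remains to prove Prop.~\ref{onestep}. We begin by comparing both $P_h$ and $E_h$ with a flat model.

\begin{definition}[Regular Steps]\label{regular}
For $\eta\in T_xM$, put $\nu(\eta)=|d\rho(\eta)|$ if $\rho(x)\le\rho_0$, and $\nu(\eta)=|\eta|$ otherwise. Let
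\[
\RR=\{\eta\in T_xM\mid\nu(\eta)>K|\eta|^2\},
\]
where $K$ is a large constant, fixed in the next two lemmas. A step is \emph{regular} if $\eta=hv\in\RR$.
\end{definition}

A regular step has length less than $1/K$. By \eqref{slab} and the Gaussian decay,
\begin{equation}\label{irr}
\E[e^{\kappa|\xi|};\ \text{the step is irregular}]\lesssim\eps .
\end{equation}

If $\rho(x)\le\rho_0$, we use boundary normal coordinates $y=(y',y_n)$, $y_n=\rho$, normalized by $g_{ij}(x)=\delta_{ij}$, and write $y^*=(y',-y_n)$. Otherwise we use an interior chart with the same normalization. The charts have uniform size and bounds. For $\eta\in\RR$ and $0\le t\le1$, let $z(t)$ be the coordinate vector of $\gamma_\eta(t)$ before the reflection, and its mirror image afterwards. Put $\Phi(\eta)=z(1)-x$.

\begin{lemma}[Unfolding]\label{unfold}
If $K$ is large, a regular step reflects at most once, and $\Phi$ is injective and locally Lipschitz on $\RR$. Moreover $|\Phi(\eta)-\eta|\lesssim|\eta|^2$, and almost everywhere $|d\Phi-\id|\le\frac12$ and
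\[
|d\Phi-\id|\lesssim|\eta|+|\eta|^2\rho(x)\,\eta_n^{-2}\,\one_{|\eta_n|\ge\rho(x)/2}.
\]
The last term is absent if $\rho(x)>\rho_0$.
\end{lemma}

\begin{proof}
We treat $\rho(x)\le\rho_0$. The other case is the same without reflections. The curve $z$ is $C^1$ and solves $\ddot z=\mathcal{C}^\pm(z)[\dot z,\dot z]$ on $\{\pm z_n>0\}$, with $\mathcal C^\pm$ smooth. Hence $|\dot z-\eta|\le C|\eta|^2\le C|\eta_n|/K$. For large $K$ we get $\dot z_n/\eta_n\in[\frac12,2]$. So there is at most one crossing of $\{z_n=0\}$. If it occurs at time $t_1\le1$, then $|\eta_n|\ge\rho(x)/2$ and $t_1\le2\rho(x)/|\eta_n|$.

The derivative $\partial_\eta z$ is continuous in $t$, with initial value $0$ and initial derivative $\id$. Away from $t_1$ it solves a linear second order equation with coefficients $O(|\eta|)$. At $t_1$ its time derivative jumps by $O(|\eta|^2|\partial_\eta t_1|)$, where $\partial_\eta t_1=-\partial_\eta z_n/\dot z_n=O(t_1/|\eta_n|)$. Therefore
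\[
|d\Phi-\id|\lesssim|\eta|+|\eta|^2t_1/|\eta_n|\le2/K ,
\]
which gives both derivative bounds.

Locally, $\Phi$ is continuous and is pieced together from at most two smooth maps, so it is locally Lipschitz. The set $\RR$ is the union of the two balls $\{\pm\eta_n>K|\eta|^2\}$. On each of them $\Phi-\id$ is $\frac12$-Lipschitz, by convexity. Finally, $\Phi_n(\eta)$ has the sign of $\eta_n$. Hence $\Phi$ is injective.
\end{proof}

\begin{lemma}\label{crude}
For $h\le1$, we have $|D_hu(x)|\lesssim\eps\sup_z|u(z)|e^{-d(x,z)/\eps}$.
\end{lemma}

\begin{proof}
Normalize the supremum to be $1$. We again treat $\rho(x)\le\rho_0$; otherwise omit the mirror terms. Choose an orthonormal frame of $\V$ which is parallel along the normal geodesics and in which $B$ is constant. Extend $u$ to $y_n<0$ by $\bar u(y)=Bu(y^*)$. Let $\vartheta$ be a smooth cutoff in the doubled chart, even in $y_n$, which equals $1$ on a neighborhood of $x$ of fixed size. With $G_h(\zeta)=(4\pi h)^{-n/2}e^{-|\zeta|^2/4h}$, put
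\[
F=\int_{\R^n}G_h(\zeta)\,(\vartheta\bar u)(x+\zeta)\,\dd\zeta .
\]
We show that $E_hu(x)$ and $P_hu(x)$ both equal $F+O(\eps)$.

Let $\psi_s(y)=\vartheta(y)\bigl(G_s(y-x)+G_s(y-x^*)B\bigr)$ for $y_n\ge0$. On $\partial M$ we have $\Pi^-\psi_s=0$ and $\Pi^+\nabla_\n\psi_s=0$. Since $|g^{ij}(y)-\delta^{ij}|\lesssim|y-x|\le|y-x^*|$, we have $|(\partial_s+L)\psi_s|\lesssim s^{-1/2}\Gamma_s(x,\cdot)$. Green's formula gives
\begin{align*}
|p_h(y,x)-\psi_h(y)|&\lesssim\int_0^h\Bigl(s^{-1/2}\int_M\Gamma_{h-s}(y,z)\Gamma_s(z,x)\,\dd z+\int_{\partial M}\Gamma_{h-s}(y,z)\Gamma_s(z,x)\,\dd z\Bigr)\dd s\\
&\lesssim\Gamma_h(x,y)\int_0^h\bigl(s^{-1/2}+(h-s)^{-1/2}\bigr)\dd s\lesssim\eps\,\Gamma_h(x,y),
\end{align*}
where the boundary integral comes from $S\psi_s$. The volume density is $1+O(|y-x|)$, so $E_hu(x)=F+O(\eps)$.

The vector $\eta=hv$ has density $G_h$. By \eqref{irr}, irregular steps contribute $O(\eps)$ to $P_hu(x)$. For regular steps,
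\[
\A(\gamma)u(\gamma(h))=\bar u\bigl(x+\Phi(\eta)\bigr)+O(\eps e^{C|\xi|}).
\]
For large $K$ we have $\vartheta=1$ on $x+\Phi(\RR)$, and Lemma~\ref{unfold} gives
\[
\bigl|G_h(\eta)-G_h(\Phi(\eta))\det d\Phi\bigr|\lesssim G_{2h}(\eta)\bigl(|\eta|^3/h+|d\Phi-\id|\bigr).
\]
The integral of the right side against $e^{C|\eta|/\eps}$ is $O(\eps)$, because $\int_{|\eta_n|\ge\rho(x)/2}\rho(x)\eta_n^{-2}\dd\eta_n=4$. So for any $f$ with $|f(\zeta)|\lesssim e^{C|\zeta|/\eps}$, a change of variables shows
\[
\int_\RR G_h\cdot(f\circ\Phi)=\int_{\Phi(\RR)}G_hf+O(\eps).
\]
First take $f=e^{C|\zeta|/\eps}$. The left side is then $\int_{\R^n}G_hf+O(\eps)$, by \eqref{irr} and $|\Phi(\eta)-\eta|\lesssim|\eta|^2$. Hence the integral of $G_hf$ over the complement of $\Phi(\RR)$ is $O(\eps)$. Now take $f=(\vartheta\bar u)(x+\cdot)$ to obtain $P_hu(x)=F+O(\eps)$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{onestep}]
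Lemma~\ref{crude} and self-adjointness give $\|D_h\|\lesssim\sqrt h$.

Fix $x,y$ and a unit vector $e\in\V_y$. Put $u=p_s(\cdot,y)e/\omega_s(x,y)$ and $\delta=\sqrt{h/s}$, so that $\eps\le\delta\le1$. All sections $L^ju$ satisfy \eqref{BC}. By \eqref{Gauss}, $|\nabla^ju(z)|\lesssim s^{-j/2}e^{d(x,z)/\eps}$. In this proof, $O(\beta)$ denotes a quantity bounded by $C\beta e^{C|\xi|}$. Thus, along a step,
\[
(h|v|)^k\,|\nabla^ju|=O(\eps^{k-j}\delta^j).
\]
We claim that for each odd $J\ge3$ we can write $D_hu(x)=R+Q(x)R^-$, linearly in $e$, with
\begin{equation}\label{claim}
|R|\lesssim\eps\delta^3+\eps\delta^2\chi_\eps(x)+\eps\delta\chi_{Ch}(x)+\delta^{J+1},\qquad|R^-|\lesssim\eps\delta\chi_\eps(x).
\end{equation}
This implies the proposition. Indeed, Lemma~\ref{crude} also gives $|R|\lesssim\eps$. So if $(2\alpha-1)(J+1)\ge4$, we may replace $\delta^{J+1}$ by
\[
\min(\eps,\delta^{J+1})\le\eps^{2-2\alpha}\delta^4\le hs^{-\alpha}\cdot h/s .
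\]
In the other terms we use $\eps\delta=hs^{-1/2}\le hs^{-\alpha}$.

\emph{Step 1: no reflection.} Let $A(t)$ be as in Def.~\ref{weight}, but with $B$ at all reflections, and put $f(t)=A(t)u(\gamma(t))$. This function is continuous, since $Bu=u$ on $\partial M$. Between reflections,
\[
f^{(k)}=A(\nabla_t-V)^ku,\qquad h^k(\nabla_t-V)^ku=h^k\nabla^ku[\dot\gamma,\dots,\dot\gamma]+O(\eps^2\delta^{k-1}).
\]
Let $\mathfrak t(v)=\sum_{k\le J}h^kf^{(k)}(0)/k!$. If the step does not reflect, then $\A(\gamma)u(\gamma(h))=\mathfrak t(v)+O(\delta^{J+1})$.

We compute $\E\,\mathfrak t$. The terms containing $V$ contribute $-hVu$ for $k=1$, $O(\eps^4)$ for $k=2$ (odd terms have mean zero), and $O(\eps^2\delta^2)$ for $k\ge3$. The mean of $h^k\nabla^ku[v,\dots,v]/k!$ vanishes for odd $k$. For $k=2j$, Wick's formula shows that it is $h^j/j!$ times the full trace of the symmetrization of $\nabla^{2j}u$. For $j=1$ this is $-h\nabla^*\nabla u$. For $j\ge2$ it is $(-hL)^ju/j!+O(\eps\delta^{2j-1})$. Comparing with the Taylor expansion of $E_hu$ in $h$, we obtain
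\begin{equation}\label{interior}
\E\,\mathfrak t=E_hu(x)+O(\eps\delta^3+\delta^{J+1}).
\end{equation}
If $\rho(x)>\rho_0$, Lemma~\ref{prob}(a) shows that reflecting steps contribute $O(\eps^4)$, and \eqref{claim} holds with $R^-=0$. From now on let $\rho(x)\le\rho_0$.

\emph{Step 2: one reflection.} We use the following consequence of the boundary condition.
\begin{quote}
$(*)$ On $\partial M$, a component of $\Pi^-\nabla^ku$ with an even number of normal directions, or of $\Pi^+\nabla^ku$ with an odd number, equals a fixed differential operator of order $k-1$ applied to $u$.
\end{quote}
To see this, work in the coordinates and frame of Lemma~\ref{crude}. Modulo lower order terms, $\partial_n^2$ is $-L$ plus a scalar tangential operator. The component in question therefore reduces to tangential derivatives of $\Pi^-L^ju=0$, respectively of $\Pi^+\nabla_\n L^ju=-SL^ju$.

Suppose that the step reflects exactly once. Taylor's formula with jumps reads
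\[
f(h)=\mathfrak t(v)+A(\sigma-)\sum_{k=1}^JU_k+O(\delta^{J+1}),\qquad U_k=\frac{r^k}{k!}\Bigl(B(\nabla_t-V)^ku\big|_{\sigma+}-(\nabla_t-V)^ku\big|_{\sigma-}\Bigr).
\]
By $(*)$, $U_k=O(\eps\delta^{k-1})$, which is $O(\eps\delta^2)$ for $k\ge3$. Differentiating $Bu=u$ along $\partial M$ gives $(B-\id)\nabla_wu=-(\nabla_wB)u$. Also $(B+\id)\nabla_\n u=-2Su$. Hence, at the reflection point,
\begin{align*}
U_1&=-r(\nabla_wB)u-2arSu+2r\Pi^-Vu,\\
U_2&=-r^2\Pi^-\bigl(\nabla^2u[w,w]+a^2\nabla^2u[\n,\n]\bigr)+r^2a\,\Pi^+\bigl(\nabla^2u[w,\n]+\nabla^2u[\n,w]\bigr)+O(\eps^2\delta).
\end{align*}
Replacing $B$ by $B_\gamma$ adds
\[
A(\sigma-)(B_\gamma-B)\bigl(u+r\nabla_wu+ra\nabla_\n u+O(\delta^2)\bigr)
\]
to $f(h)$, and here $S\nabla_\n u=-S^2u$. Let $\pt$ be parallel transport along $\gamma$ from the reflection point back to $x$, so that $A(\sigma-)=\pt+O(\eps^2)$. Collecting terms gives
\begin{equation}\label{expansion}
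\A(\gamma)u(\gamma(h))=\mathfrak t(v)+\pt(X_1+X_2+X_3+X_4)+O(\eps\delta^2+\delta^{J+1}),
\end{equation}
where
\begin{align*}
X_1&=2a(\lambda-r)Su+2a^2(\mu-\lambda r)S^2u,\\
X_2&=r^2a\,\Pi^+\bigl(\nabla^2u[w,\n]+\nabla^2u[\n,w]\bigr)+2a\lambda rS\nabla_wu,\\
X_3&=2r\Pi^-Vu-r^2\Pi^-\bigl(\nabla^2u[w,w]+a^2\nabla^2u[\n,\n]\bigr),\\
X_4&=-r(\nabla_wB)u-\tfrac12\sigma r(\nabla_wB)^2u .
\end{align*}

\emph{Step 3: several reflections.} For these steps, define the $X_i$ using the first reflection. Both $\A(\gamma)u(\gamma(h))=f(h)$ and $\mathfrak t(v)+\pt\sum X_i$ equal $u(x)+O(\delta)$. Their difference has expectation $O(\eps\delta\chi_{Ch}(x))$ on this event, by Lemma~\ref{prob}(b). Together with \eqref{interior}, \eqref{expansion} and Lemma~\ref{prob}(a), this shows that
\[
D_hu(x)=\sum_{i=1}^4\E[\pt X_i;\ \sigma<h]
\]
up to an error allowed for $R$ in \eqref{claim}.

\emph{Step 4: the four expectations.} The vectors $\pt Su$ and $\pt S^2u$ depend only on the direction of $v$. So the term $X_1$ contributes zero, by Lemma~\ref{radial}.

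Next we estimate terms that are odd in $w$. Let $\Omega(v)$ be a homogeneous polynomial of degree $k$ in $v\in TM$, linear in the $j$-jet of $u$, with smooth coefficients on $M$. Assume that on $\{\rho\le\rho_0\}$ it is odd in the component of $v$ orthogonal to $\operatorname{grad}\rho$. Let $m(t)$ be a fixed polynomial in $t/h$ and $|\xi|^2$ with $m(h)=0$. Then
\begin{equation}\label{odd}
\bigl|\E\bigl[m(\sigma)h^k\,\pt\,\Omega(\dot\gamma(\sigma-));\ \sigma<h\bigr]\bigr|\lesssim\eps^{k-j}\delta^{j+1}\chi_\eps(x).
\end{equation}
Indeed, differentiation along $\gamma$ gives $h^k\pt\,\Omega(\dot\gamma(\sigma-))=h^k\Omega(v)+O(\eps^{k-j}\delta^{j+1})$, and Lemma~\ref{prob}(a) handles the error. In the main term write
\[
m(\sigma)\one_{\sigma<h}=-\int_0^hm'(t)\one_{\sigma\le t}\,\dd t .
\]
By Lemma~\ref{prob}(c), replacing $\one_{\sigma\le t}$ by $\one_{bt\ge\rho(x)}$ costs $O(\eps^{k-j+1}\delta^j\chi_\eps(x))$. After this replacement the expectation vanishes by oddness, which proves \eqref{odd}.

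To apply \eqref{odd}, write $a=-d\rho(\dot\gamma(\sigma-))$ and $w=\dot\gamma(\sigma-)+a\operatorname{grad}\rho$, and extend the coefficients smoothly from $\partial M$ to $M$. By $(*)$, both summands of $X_2$ have the required form with $k=2$ and $j=1$. So $X_2$ contributes $O(\eps\delta^2\chi_\eps(x))$.

Now put $R^-=\E[\pt(X_3+X_4);\ \sigma<h]$. We have $X_3=O(\eps\delta)$ by $(*)$. The first summand of $X_4$ is covered by \eqref{odd} with $k=1$ and $j=0$, and the second is $O(\eps^2)$. Hence $|R^-|\lesssim\eps\delta\chi_\eps(x)$.

It remains to bound $(\id-Q(x))R^-$. On $\partial M$ we have $\nabla_\n Q=0$ and $\nabla_wQ=-\frac12\nabla_wB$. Taylor expansion at the reflection point therefore gives
\[
(\id-Q(x))\,\pt=\pt\bigl(\Pi^+-\tfrac12\sigma\nabla_wB+O(\eps^2)\bigr).
\]
As $\Pi^+X_3=0$, it follows that $(\id-Q(x))\pt X_3=O(\eps^2\delta)$. Since $\nabla_wB$ anticommutes with $B$, we have $(\nabla_wB)u\in\W^-$ and $(\nabla_wB)^2u\in\W^+$. Thus
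\[
(\id-Q(x))\pt X_4=\pt\Bigl(\tfrac12\sigma r(\nabla_wB)^2u-\tfrac12\sigma r(\nabla_wB)^2u\Bigr)+O(\eps^3)=O(\eps^3).
\]
So $|(\id-Q(x))R^-|\lesssim\eps\delta^2\chi_\eps(x)$, and \eqref{claim} is proved.
\end{proof}

\section{The Heat Kernel and the Heat Trace}\label{S4}

The kernel of $P_h$ is in general unbounded, because reflected geodesics focus. To obtain uniform convergence we discard the paths that lack a suitable regular step.

Starting from the whole partition, cut each block $I$ with $|I|<b_I/4$ at a node nearest to its midpoint, and repeat. The two pieces have durations between $3b_I/8$ and $5b_I/8$. In each \emph{terminal} block, that is, one with $|I|\ge b_I/4$, we \emph{mark} the steps of duration at least $b_I/4$. For an equidistant partition, every step is marked. Call a path \emph{exceptional} if none of its marked steps is regular in the sense of Def.~\ref{regular}. Let $P^\circ_\tau$ be the integral \eqref{Ptau} over the non-exceptional paths.

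\begin{theorem}[The Heat Kernel as a Reflecting Path Integral]\label{kernel}
Let $L$ carry any mixed boundary condition \eqref{BC}, and let $\tau$ be any partition of $[0,t]$, $0<t\le T$.
\begin{enumerate}[(i)]
\item The operator $P_\tau^\circ$ has a bounded kernel $k^\circ_\tau$, and
\[
\|k_\tau^\circ-p_t\|_{L^\infty(M\times M)}\le C\,|\tau|\,t^{-1-n/2}.
\]
If $C|\tau|\le1$, the exceptional paths have probability at most $(C|\tau|)^{t/(8|\tau|)}$ for the normalized Gaussian measure in \eqref{Ptau}.
\item If $|\tau|\le t/(20n)$, the full operator $P_\tau$ is of trace class on $L^2$, and
\[
\|P_\tau-e^{-tL}\|_{\mathrm{tr}}\le C_t\,|\tau| .
\]
In particular $\operatorname{Tr}P_\tau=\operatorname{Tr}e^{-tL}+O(|\tau|)$, and the kernel of $P_\tau$ converges to $p_t$ in $L^2(M\times M)$ at the same rate.
\end{enumerate}
\end{theorem}

Part (ii) needs a compactness property of a single step. Its proof is a version of the velocity averaging argument of Golse, Lions, Perthame and Sentis \cite{GLPS}. We write $\|\cdot\|_{(m)}$ for the Schatten norm with exponent $m$.

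\begin{lemma}\label{schatten}
For $m=10n$ and $h\le T$, we have $\|P_h\|_{(m)}\lesssim h^{-1/2}$.
\end{lemma}

\begin{proof}
Let $N_hu(x)=\E[u(\gamma(h))]$ on scalar functions. The polynomial bound on $\A(\gamma)$ gives $|P_hu|\le CN_{2h}|u|$ pointwise. Hence $P_h^{m/2}$ is dominated by $CN_{2h}^{m/2}$. Pointwise domination carries over to Hilbert--Schmidt norms, up to a factor depending on the rank of $\V$. Since both operators are self-adjoint, it suffices to treat $N_h$.

Let $\mathsf U_\ell$ be the unitary group of the billiard flow on $L^2(SM)$, with normalized fiber measure. Let $\pi^*\colon L^2(M)\to L^2(SM)$ be the pullback and $\pi_*$ its adjoint. Then $N_h=\pi_*H\pi^*$ with $H=\int_\R g(\ell)\mathsf U_\ell\,\dd\ell$, where $g$ is the probability density proportional to $|\ell|^{n-1}e^{-\ell^2/4h}$. In $L^2$ operator norm, $(\mathsf U_\ell-\id)H$ is bounded by $|\ell|\,\|g'\|_{L^1}\lesssim|\ell|h^{-1/2}$.

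For $0<\beta\le1/(2K)$, let $\Sigma=\{v\in SM\mid\nu(v)>K\beta\}$. Its complement has measure $O(\beta)$ in each fiber. Put
\[
\mathsf T=\pi_*\one_\Sigma\,\frac1\beta\int_0^\beta \mathsf U_\ell\,\dd\ell .
\]
Then $N_h-\mathsf TH\pi^*$ has $L^2$ operator norm $\lesssim\beta^{1/2}h^{-1/2}$.

The operator $\mathsf T\mathsf T^*$ is dominated by $\beta^{-1}\pi_*\one_\Sigma\int_{-\beta}^\beta \mathsf U_\ell\,\dd\ell\,\pi^*$. For $v\in\Sigma$ and $0<|\ell|\le\beta$, the vector $\ell v$ lies in $\RR$. By Lemma~\ref{unfold}, the endpoint map on $\RR$ is at most two-to-one, with Jacobian bounded below. In polar coordinates it follows that $\mathsf T\mathsf T^*$ has a kernel bounded by $C\beta^{-1}d(x,y)^{1-n}$.

The part of this kernel with $d(x,y)\le\beta^2$ has operator norm $O(\beta)$. The rest has Hilbert--Schmidt norm $O(\beta^{1-2n})$. Therefore the singular values satisfy
\[
s_k(N_h)\lesssim\beta^{1/2}h^{-1/2}+\beta^{1/2-n}k^{-1/4}.
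\]
Taking $\beta=k^{-1/(4n)}/(2K)$ gives $s_k(N_h)\lesssim h^{-1/2}k^{-1/(8n)}$, and $m>8n$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{kernel}]
We use Thm.~\ref{main} with $\alpha=\frac34$. For every block it gives
\[
\|\Delta_I\|\lesssim|I|b_I^{-3/4}\le b_I^{1/4},\qquad \|P_I\|\lesssim1 .
\]
We also use the following observation. Suppose that numbers $y_I\ge0$ are attached to the blocks of the cutting procedure, and that
\begin{equation}\label{rec}
y_I\lesssim1\ \text{ if $I$ is terminal},\qquad y_I\lesssim1+b_I^{1/4}(y_{I'}+y_{I''})\ \text{ if $I$ is cut into $I'$, $I''$}.
\end{equation}
Then $y_I\lesssim1$ for all $I$. For $b_I$ below a small constant this follows by induction, and only a bounded number of generations lie above that constant.

(i) There are at least $t/(4|\tau|)$ marked steps. By \eqref{irr}, each is irregular with conditional probability at most $C\sqrt{|\tau|}$. This gives the probability bound.

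Split $P_h=P_h^{\mathrm{reg}}+P_h^{\mathrm{irr}}$ according to the type of the step. By Lemma~\ref{unfold}, $\|P^{\mathrm{reg}}_h\|_{L^1\to L^\infty}\lesssim h^{-n/2}$. Moreover $\|P_h^{\mathrm{irr}}\|\lesssim\sqrt h$. On $L^\infty$ this is \eqref{irr}. On $L^1$, change variables to the terminal velocity $v'=\Theta_h(v)$. An irregular step either has $h|v'|\ge1/K$, or ends in $\{\rho\le4\rho_0\}$ with $|d\rho(v')|\le(K+C)h|v'|^2$. So \eqref{slab} and the Gaussian decay apply again.

Let $Z_I$ be the product $P_I$ with $P_h$ replaced by $P_h^{\mathrm{irr}}$ at all marked steps. A terminal block has between one and four marked steps, so $\|Z_I\|\lesssim b_I^{1/2}$. The same bound holds for all blocks of the procedure, because $Z_I$ is a product of such factors and only a bounded number of them can have norm greater than $1$. Put
\[
Y_I=P_I-Z_I-E_{b_I},\qquad y_I=\|Y_I\|_{L^1\to L^\infty}\,b_I^{1+n/2}/|I| .
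\]
If $I$ is terminal, $P_I-Z_I$ is a sum of at most four products. Each contains a factor $P_h^{\mathrm{reg}}$ with $h\ge b_I/4$, and its other factors are bounded. So $y_I\lesssim1$. If $I$ is cut, then
\[
Y_I=E_{b_{I'}}\Delta_{I''}+\Delta_{I'}E_{b_{I''}}+Y_{I'}\Delta_{I''}+Z_{I'}Y_{I''}.
\]
Since $\|E_b\|_{L^1\to L^\infty}\lesssim b^{-n/2}$, this gives \eqref{rec}. For the whole partition, $Y_I=P^\circ_\tau-E_t$, and (i) follows.

(ii) Let $m=10n$ and now put $y_I=\|\Delta_I\|_{(m)}\,b_I^{3/2}/|I|$. By \eqref{Gauss}, $\|E_b\|_{(m)}\lesssim b^{-1/2}$. For terminal blocks, Lemma~\ref{schatten} applied to a marked step gives $y_I\lesssim1$. For the other blocks, the identity
\[
\Delta_I=E_{b_{I'}}\Delta_{I''}+\Delta_{I'}E_{b_{I''}}+\Delta_{I'}\Delta_{I''}
\]
gives \eqref{rec}. So $\|P_\tau-E_t\|_{(m)}\lesssim|\tau|t^{-3/2}$ for every partition.

If $|\tau|\le t/(2m)$, cut $\tau$ at the nodes nearest to the multiples of $t/m$. This gives $m$ blocks $I_1,\dots,I_m$ of durations at least $t/(2m)$. Expand
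\[
P_\tau-E_t=\prod_{i=1}^m\bigl(E_{b_{I_i}}+\Delta_{I_i}\bigr)-\prod_{i=1}^mE_{b_{I_i}} .
\]
Each term is a product of $m$ operators whose Schatten norms $\|\cdot\|_{(m)}$ are at most $C_t$, and at least one of these norms is at most $C_t|\tau|$. H\"older's inequality for Schatten norms completes the proof.
\end{proof}

\end{document}
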